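\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Id}{Id}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title[Critical Triebel--Lizorkin embeddings]
{Approximation numbers of critical Triebel--Lizorkin embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<p_1<2<p_2\le\infty$ and
$s_1-s_2=d\max\{1/p_1,1-1/p_2\}>d(1/p_1-1/p_2)$. Guo recently found the
approximation numbers of the corresponding embeddings between Besov spaces on a
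bounded Lipschitz domain. We extend this theorem to pairs in which one or both
spaces are of Triebel--Lizorkin type. For two Triebel--Lizorkin spaces and all
fine indices, the order is
$N^{-1/2}(\log N)^\Gamma(\log\log N)^\Theta$ with explicit $\Gamma$ and $\Theta$.
Unlike the Besov exponent, $\Gamma$ can depend nonlinearly on $1/p_1$ and $1/p_2$,
and $\Theta$ can be positive. We also obtain the exact order for all mixed pairs
outside two endpoint families. In those families we determine $\Gamma$, and our
bounds differ by a factor $(\log\log N)^{1/2}$. The upper bounds use Gaussian
approximation on cells of partitions with limited independence. The lower bounds
rest on the mutual separation of the rows of the error matrix.
\end{abstract}

\maketitle

\section{Introduction}

The approximation numbers of a bounded operator $S$ between quasi-Banach spaces are
\[
 a_N(S)=\inf\{\|S-T\|:T\text{ bounded and linear},\ \rank T<N\}.
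\]
For compact embeddings of Besov and Triebel--Lizorkin spaces on a bounded
Lipschitz domain, they usually decay like a power of $N$ that depends neither on
the fine indices nor on the types of the spaces. Vyb\'iral's survey
\cite[Section~5]{Vyb} left open the critical case
\begin{equation}\label{eq:crit}
 0<p_1<2<p_2\le\infty,\qquad
 \frac{s_1-s_2}{d}=\max\Big\{\frac1{p_1},1-\frac1{p_2}\Big\}
 >\frac1{p_1}-\frac1{p_2}.
\end{equation}
Guo \cite[Theorem~1.1]{Guo} settled it for two Besov spaces and remarked that the
Triebel--Lizorkin scale needs additional arguments. The Besov answer depends on
the fine indices, so it does not transfer by the usual inclusions. We treat the
other three combinations of types.

Write $t_+=\max\{t,0\}$ and $1/\infty=0$, and define $p'$ by $1/p'=(1-1/p)_+$.
Under \eqref{eq:crit} we have $2<r:=\min\{p_1',p_2\}<\infty$. Put
\[
 \rho=\frac1r,\qquad \lambda(t)=\frac{1/2-\rho}{t-\rho}\quad(t\ge1/2).
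\]
For a triple $(\alpha,\beta,\chi)$ with $\alpha\ge0$ and $\chi>1/2$, let
\begin{align*}
 \gamma_B&=\max\big\{\min\{\alpha,\tfrac12\},\ \tfrac12+\alpha-\beta\big\},\\
 \gamma_F&=\begin{cases}
 \alpha+(\frac12-\beta)_+,&\alpha\le\frac12,\\[2pt]
 \frac12+\lambda_0(\alpha-\beta)_++(1-\lambda_0)(\rho-\beta)_+,
 &\alpha>\frac12,\quad\lambda_0=\lambda(\min\{\alpha,\chi\}).
 \end{cases}
\end{align*}
The two expressions agree for $\alpha\le1/2$.

For $i=1,2$, let $A_i$ be one of the restriction spaces
$B^{s_i}_{p_i,q_i}(\Omega)$ and $F^{s_i}_{p_i,q_i}(\Omega)$. As usual,
$p_i<\infty$ for type $F$. Set $u_i=q_i$ for type $B$ and $u_i=p_i$ for type $F$.
We attach to $A_1$ and $A_2$ the triples
\[
 \mathbf t_1=\Big(\frac1{q_1'},\,1-\frac1{u_2},\,1-\frac1{p_2}\Big),\qquad
 \mathbf t_2=\Big(\frac1{q_2},\,\frac1{u_1},\,\frac1{p_1}\Big).
\]
Let $\Gamma_i$ be $\gamma_B(\mathbf t_i)$ or $\gamma_F(\mathbf t_i)$, according to
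the type of $A_i$. Call $A_1$ \emph{active} if $p_1'=r$, and $A_2$ \emph{active}
if $p_2=r$. The \emph{endpoint case} is the one in which exactly one space is
active, this space has type $F$, and its triple has $\alpha=0$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a nonempty bounded Lipschitz domain. Assume
\eqref{eq:crit}, let $0<q_1,q_2\le\infty$, and let at least one of $A_1,A_2$ have
type $F$. Put
\[
 \Gamma=\begin{cases}
 \Gamma_1,&p_1'<p_2,\\
 \Gamma_2,&p_2<p_1',\\
 \max\{\frac12,\Gamma_1,\Gamma_2\},&p_1'=p_2.
 \end{cases}
\]
For $N\ge16$, the embedding $I_\Omega:A_1\to A_2$ satisfies the following
estimates, with constants independent of $N$.
\begin{enumerate}
\item[(i)] Outside the endpoint case,
$a_N(I_\Omega)\asymp N^{-1/2}(\log N)^\Gamma$.
\item[(ii)] In the endpoint case, let $(0,\beta,\chi)$ be the triple of the active
space. If $\beta>\rho$, then
\[
 a_N(I_\Omega)\asymp N^{-1/2}(\log N)^\Gamma(\log\log N)^\Theta,
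\]
where
\begin{equation}\label{eq:theta}
 \Theta=(1-\theta)\lambda(\theta),\qquad
 \theta=\min\big\{1,\chi,\max\{\beta,\tfrac12\}\big\}.
\end{equation}
\item[(iii)] In the endpoint case with $\beta\le\rho$,
\[
 N^{-1/2}(\log N)^\Gamma\lesssim a_N(I_\Omega)
 \lesssim N^{-1/2}(\log N)^\Gamma(\log\log N)^{1/2}.
\]
\end{enumerate}
\end{theorem}

Part (iii) is the only place where we do not obtain the exact order. It concerns
two mixed families:
\begin{align*}
 B^{s_1}_{p_1,q_1}&\to F^{s_2}_{p_2,\infty},&&p_2<p_1',\quad q_1\ge p_2;\\
 F^{s_1}_{p_1,q_1}&\to B^{s_2}_{p_2,q_2},&&p_1'<p_2,\quad q_1\le1,\quad q_2\le p_1.
\end{align*}
For two Triebel--Lizorkin spaces the answer is therefore complete. With
$\kappa=(1/2-1/p_2)/(1/p_1-1/p_2)$, it reads
\[
 \Gamma=\begin{cases}
 \min\{\frac1{q_1'},\frac12\}+(1-\kappa)(\frac1{p_2}-\frac1{q_1})_+,&p_1'<p_2,\\[3pt]
 \min\{\frac1{q_2},\frac12\}+\kappa(\frac1{q_2}-\frac1{p_1})_+,&p_2<p_1',\\[3pt]
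 \frac12+\frac12\max\{0,\frac1{q_2}-\frac1{p_1},\frac1{p_2}-\frac1{q_1}\},&p_1'=p_2.
 \end{cases}
\]
The iterated logarithm has exponent $(1-\kappa)/p_2$ in the first line if
$q_1\le1$, and exponent $\kappa/p_1'$ in the second line if $q_2=\infty$.
Otherwise it is absent. The choice $p_1>1$, $q_1=q_2=2$ gives the order
$N^{-1/2}(\log N)^{1/2}$ for Bessel potential spaces.

For example, take $(p_1,p_2)=(6/5,3)$ and any $q_1$. For $q_2=1,2,\infty$, the
factors multiplying $N^{-1/2}$ are
\[
 (\log N)^{5/9},\qquad(\log N)^{1/2},\qquad(\log\log N)^{1/18}.
\]
For $q_2=1$, replacing the target by the neighbouring Besov spaces only places
the exponent between $1/3$ and $2/3$.

\subsection{Related work and outline of the argument}

Malykhin determined the Kolmogorov widths in $L_p[0,1]$, $2<p<\infty$, of the
classes $B^1_{1,q}$ \cite{Mal1} and $W^1_1$ \cite{Mal2}. The first of these papers
proposes the classes $F^1_{1,q}$ for further study. Its lower bounds use about
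$\log N$ levels at once and random vectors with one nonzero entry per level.
Guo \cite{Guo} combines such windows of levels with a weighted rank--trace
inequality, and obtains upper bounds by Gaussian approximation on groups of
levels. We use all of these ideas. If the only active space is a Besov space,
Theorem~\ref{thm:main} follows at once from Guo's theorem and the Jawerth--Franke
embeddings. The new work concerns active spaces of type $F$.

Section~\ref{sec:lower} shows that most rows of an error matrix are far from all
the other rows. Comparing three moments of a random sum of columns then gives
$\gamma_F$, and Sudakov's inequality along chains of cubes gives the iterated
logarithm. Targets with fine index below one are handled by Nikishin's exhaustion
argument \cite{Nik} and a theorem of Kalton \cite{Kal}.

Section~\ref{sec:upper} contains two constructions. For $q<2$, the norm of
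$L_r(\ell_q)$ favours errors that occupy different places at different levels.
We arrange this by approximating separately on the cells of partitions with
limited independence. For $q=\infty$, errors at different levels should instead
have nearly equal moduli. We achieve this by first expanding in a frame of sign
vectors. The resulting matrices resemble those of DeVore \cite{DeV} and the
Steiner frames of \cite{FMT}.

Section~\ref{sec:final} assembles the estimates and passes to domains. The
auxiliary lemmas of Section~\ref{sec:seq} are proved in the appendix.

\section{The sequence problem}\label{sec:seq}

Let $\cD_j$ be the set of the $M_j=2^{jd}$ dyadic cubes of side $2^{-j}$ in
$[0,1)^d$. For a sequence $x=(x_Q)$ indexed by all these cubes, $x_j$ denotes both
the block $(x_Q)_{Q\in\cD_j}$ and the function $\sum_{Q\in\cD_j}x_Q\mathbf1_Q$.
We write $|\cdot|_p$ for the norm with respect to counting measure and
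$\|\cdot\|_p$ for the Lebesgue norm, so that $|x_j|_p=M_j^{1/p}\|x_j\|_p$. Define
\[
 \|x\|_{b^\tau_{p,q}}=\|(M_j^{\tau+1/p}x_j)_j\|_{\ell_q(L_p)},\qquad
 \|x\|_{f^\tau_{p,q}}=\|(M_j^{\tau+1/p}x_j)_j\|_{L_p(\ell_q)}.
\]
Let $X^\tau$ and $Y^\tau$ be the sequence spaces with the types and indices of
$A_1$ and $A_2$. We study the identity
\[
 I:X^0\longrightarrow Y^{-\rho}.
\]
Rescaling the levels identifies it with the identity $X^\rho\to Y^0$. Its
compression to a set $W$ of levels is denoted by $I^W$; clearly
$a_N(I^W)\le a_N(I)$. We work over the reals. This is enough, since taking real
parts and complexifying give
$a^{\R}_{2N}(I)\le a^{\mathbb C}_N(I)\lesssim a^{\R}_N(I)$.
Throughout, $N$ is large and $L=\log_2N$.

With $\vartheta=\min\{1,q_2\}$, both types satisfy
\begin{equation}\label{eq:crude}
 \sup_j|x_j|_{p_1}\le\|x\|_{X^0},\qquad
 \|y\|_{Y^\tau}^\vartheta\le\sum_j(M_j^\tau|y_j|_{p_2})^\vartheta .
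\end{equation}
Hence discarding all levels with $M_j>M$ causes an error $O(M^{-\rho})$.
The levels with $M_j\le N/8$ have total dimension at most $N/4$. All our
approximants reproduce them exactly.

We use two known results. The first is the pair of Jawerth--Franke embeddings,
in the sequence form of \cite{VybJF}:
\begin{equation}\label{eq:JF}
 b^\tau_{p_-,p}\hookrightarrow f^\tau_{p,q}\hookrightarrow b^\tau_{p_+,p},
 \qquad0<p_-<p<p_+\le\infty,\quad0<q\le\infty .
\end{equation}
The second is the following part of Guo's theorem, rewritten in our notation.

\begin{theorem}[{\cite[Theorem~5.1 and Proposition~5.2]{Guo}}]\label{thm:guo}
If both spaces have type $B$, then $a_N(I)\asymp N^{-1/2}L^\gamma$, where
\[
 \gamma=\begin{cases}
 \gamma_B(\mathbf t_1),&p_1'<p_2,\ q_2\ge1,\\
 \gamma_B(\mathbf t_2),&p_2<p_1',\\
 \frac12+(\frac1{q_2}-\frac1{q_1})_+,&p_1'=p_2.
 \end{cases}
\]
\end{theorem}

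If $D$ is a union of cubes of $\cD_j$, let $x_{j,D}$ be the part of $x_j$ carried
by $D$. In mixed norms of arrays indexed by $(j,D)$, the outer index is $j$.

\begin{lemma}\label{lem:local}
Let $x$ be supported on levels $j\ge l$. For each such $j$, let $\cP_j$ be a
partition of $[0,1)^d$ into unions of cubes of $\cD_l$. The array
$c=(|x_{j,D}|_2)_{j,D\in\cP_j}$ satisfies
\[
 \|c\|_{\ell_{u_1}(\ell_{p_1})}\lesssim\|x\|_{X^0},\qquad
 \|x\|_{Y^0}\lesssim\|c\|_{\ell_{u_2}(\ell_{p_2})},
\]
uniformly in $l$ and in the partitions.
\end{lemma}

The next lemma is known; compare \cite{FJ,Ver}.

\begin{lemma}\label{lem:dual}
For $0<q\le\infty$ and finitely supported $y$,
\[
 \|y\|_{f^{-\rho}_{r,q'}}\asymp
 \sup\Big\{\sum_Qx_Qy_Q:\|x\|_{f^\rho_{r',q}}\le1\Big\}.
\]
\end{lemma}

The partitions below come from the polynomial construction of \cite{Jof}.
Part~(a) is Rosenthal's inequality \cite{Ros} under limited independence.

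\begin{lemma}\label{lem:part}
Fix an integer $k\ge2$. Let $h\ge1$, and let $K\ge1$ be a power of two. There are
a level $l$ with $M_l\lesssim(hK)^k$ and partitions $\cP_1,\dots,\cP_h$ of
$[0,1)^d$, any $k$ of which are independent. Each consists of $K$ cells of measure
$1/K$ that are unions of cubes of $\cD_l$. Write
$S_j^tf=(\E[|f|^t\mid\cP_j])^{1/t}$. The following hold uniformly in $h$ and $K$.
\begin{enumerate}
\item[(a)] If $1\le t\le k$ and $\phi_j\ge0$ is $\cP_j$-measurable, then
\[
 \Big\|\sum_j\phi_j\Big\|_t\lesssim\sum_j\|\phi_j\|_1
 +\Big(\sum_j\|\phi_j\|_t^t\Big)^{1/t}.
\]
\item[(b)] If $0<q\le r$, $k\ge2r/q$, and $S_j^{2r}z_j\le c_{j,D}$ on each
$D\in\cP_j$, then
\[
 \|(z_j)\|_{L_r(\ell_q)}\lesssim K^{-1/q}|c|_q+K^{-\rho}|c|_r .
\]
\end{enumerate}
\end{lemma}

For Sudakov's minoration, the Sudakov--Fernique comparison and Gaussian
concentration we refer to \cite{LT}.

\section{Column and row estimates}\label{sec:lower}

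Call a set $W$ of $h$ levels \emph{admissible} if $h\ge2^{11}$ and
$N\le M_j\le N^{(2+r)/4}$ for all $j\in W$. There are admissible sets with
$h\asymp L$. We give the cubes of these levels the probability measure
$\mu_Q=|Q|/h$.

Until Section~\ref{sec:rows}, the target is active and of type $F$. Thus
$Y^{-\rho}$ carries the quasi-norm of $L_r(\ell_{q_2})$, and we put
$(\alpha,\beta,\chi)=\mathbf t_2$. Let $E=\Id-T$ be a matrix on an admissible set,
with $\rank T<N$. Denote its rows by $E_Q$, and put
$\eps=\|E:X^0\to Y^{-\rho}\|$. Every entry of $E$ is at most
$\eps N^{1/4+\rho/2}$ in modulus. Since $1/4+\rho/2<1/2$, we may assume
\[
 |E_{QR}|\le1/4\quad\text{for all }Q,R;
\]
otherwise $\eps$ exceeds all the lower bounds to be proved.

\begin{lemma}\label{lem:sep}
Put $\sigma_0=N^{-1/2}/32$. Call $Q$ redundant if, in $L_2(\mu)$, the row $E_Q$ is
within distance $\sigma_0$ of zero or of a row $E_{Q'}$ with $Q'\ne Q$. The set
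$S$ of redundant cubes satisfies $\mu(S)\le1/8$.
\end{lemma}

\begin{proof}
Consider the matrix
$\big(\sqrt{\mu_Q\mu_R}\,(T_{QR}-T_{Q'R})\big)_{Q,R\in S}$, where the term
$T_{Q'R}$ is omitted if $E_Q$ is close to zero. Its rank is less than $N$, and its
trace is at least $\mu(S)/2$. Substitute $T=\Id-E$ and use $\mu_R\le1/(hN)$. This
bounds its Hilbert--Schmidt norm by $\sqrt{2/(hN)}+\sigma_0$. The trace is at most
$\sqrt N$ times this norm, so $\mu(S)/2\le\sqrt{2/h}+1/32\le1/16$.
\end{proof}

We shall test $E$ on combinations of $L^{O(1)}$ unit vectors $e_R$. The cubes $R$
will be independent, and each will be uniformly distributed within its level.
When they are pairwise disjoint, the quasi-norm of the combination in $X^0$ equals
its quasi-norm in $b^0_{p_1,u_1}$, for either type of source. Two of the cubes
meet with probability at most $1/N$, and the quasi-norm never exceeds $L^{O(1)}$
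times the largest coefficient. Intersections therefore contribute $o(1)$ to the
moments of the quasi-norms below.

\subsection{The power of the logarithm}

\begin{proposition}\label{prop:col}
If $A_2$ is active and of type $F$, then
$a_N(I^W)\gtrsim N^{-1/2}L^{\Gamma_2}$ for every admissible $W$ with $h\asymp L$.
\end{proposition}

\begin{proof}
Write $q=q_2$. H\"older's inequality and monotonicity of the $\ell_t$-norms give
\begin{equation}\label{eq:compare}
 \|y\|_{L_t(\mu)}\le h^{-\min\{\alpha,1/t\}}\|y\|_{L_r(\ell_q)},\qquad0<t\le r.
\end{equation}
Put $\sigma(Q)=h^{1/2}\|E_Q\|_{L_2(\mu)}$ and $\tau(Q)=h^\rho\|E_Q\|_{L_r(\mu)}$.
By Lemma~\ref{lem:sep}, we have $\sigma\gtrsim(h/N)^{1/2}$ on a set of measure at
least $7/8$.

Let $1\le k\le L^{O(1)}$. Choose $k$ random cubes in each level of $W$, and let
$\xi$ be the sum of the corresponding unit vectors with independent signs. Then
$(\E\|\xi\|_{X^0}^r)^{1/r}\lesssim k^\chi h^\beta$. For
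$Z_t(Q)=(\E|(E\xi)_Q|^t)^{1/t}$, Rosenthal's inequality \cite{Ros} yields
\begin{equation}\label{eq:ros}
 Z_2=k^{1/2}\sigma,\qquad Z_r\asymp k^{1/2}\sigma+k^\rho\tau .
\end{equation}
Apply \eqref{eq:compare} with $t=2$ and $t=r$, first to the individual columns of
$E$ and then to $E\xi$ with $k=1$. Taking the better bound in each case gives
\begin{align}
 \|\sigma\|_{L_2(\mu)}&\lesssim
 \eps h^{\min\{\beta,1/2\}-\min\{\alpha,1/2\}},\label{eq:sigma}\\
 \|\tau\|_{L_r(\mu)}&\lesssim\eps h^{-(\rho-\beta)_+}
 \quad\text{if }\alpha\ge\rho.\label{eq:tau}
\end{align}
If $\alpha\le1/2$, or if $1/2<\alpha\le\beta$, the claim follows from
\eqref{eq:sigma}.

Now let $\alpha>\max\{1/2,\beta\}$. Put $H_0=h^{\beta-\alpha}$ and
$H_1=h^{-(\rho-\beta)_+}$, so that $H_0\le H_1$. Inequality \eqref{eq:compare} with
$t=q$ gives $\|Z_q\|_{L_q(\mu)}\lesssim\eps k^\chi H_0$. By this estimate,
\eqref{eq:tau} and Markov's inequality, some cube satisfies
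\[
 \sigma\gtrsim(h/N)^{1/2},\qquad\tau\lesssim\eps H_1,\qquad
 Z_q\lesssim\eps k^\chi H_0 .
\]
H\"older's inequality gives
$Z_2\le Z_q^{\lambda(\alpha)}Z_r^{1-\lambda(\alpha)}$. Considering which term
dominates $Z_r$ in \eqref{eq:ros}, we find
\[
 k^{1/2}\sigma\lesssim\eps k^\chi H_0
 +\eps(k^\chi H_0)^{\lambda(\alpha)}(k^\rho H_1)^{1-\lambda(\alpha)}.
\]
Take $k=1$ if $\alpha\le\chi$, and take $k^{\chi-\rho}\asymp H_1/H_0$ otherwise.
In both cases $\sigma\lesssim\eps H_0^{\lambda_0}H_1^{1-\lambda_0}$, which is the
required bound.
\end{proof}

\subsection{The iterated logarithm}

\begin{proposition}\label{prop:loglog}
Let $A_2$ be active and of type $F$, with $q_2=\infty$ and $\beta>\rho$. Define
$\theta,\Theta$ by \eqref{eq:theta}. Then some admissible $W$ satisfies
\[
 a_N(I^W)\gtrsim N^{-1/2}L^{(1/2-\beta)_+}(\log L)^\Theta .
\]
\end{proposition}

\begin{proof}
If $\theta=1$, this is Proposition~\ref{prop:col}, so assume $\theta<1$. Let $\nu$
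be a probability measure on the cubes of $W$. Let $d_\nu(Q)$ be the distance in
$L_2(\nu)$ from $E_Q$ to the set consisting of zero and the rows $E_{Q'}$ with
$Q'\supsetneq Q$. Put $t=\log h$. For $1\le k\le h$, let
$\xi=\sum_{i=1}^kg_ie_{R_i}$, where the $g_i$ are standard Gaussian, the $R_i$
have law $\nu$, and all these variables are independent.

\medskip\noindent\textbf{Step 1.} We prove that
\begin{equation}\label{eq:sud}
 \|d_\nu\|_{L_2(\mu)}\lesssim
 \eps\Big(\frac{\E\|\xi\|_{X^0}}{\sqrt{kt}}+\Big(\frac tk\Big)^{1/2-\rho}\Big).
\end{equation}
Fix $z\in[0,1)^d$, and let $Q_j\in\cD_j$, $j\in W$, be the cubes containing $z$.
Define
\[
 \phi=\max_j|E_{Q_j}|,\qquad H(z)=\|\phi\|_{L_r(\nu)},\qquad
 G(z)=\E\max_j|(E\xi)_{Q_j}| .
\]
By Fubini's theorem and Minkowski's inequality, $\|H\|_r\le\eps$ and
$\|G\|_r\le\eps\,\E\|\xi\|_{X^0}$. Let $s=s(z)$ be the
$\lceil h^\rho\rceil$-th largest of the numbers $d_\nu(Q_j)$. They are all at most
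$H$, so
\begin{equation}\label{eq:quantile}
 \frac1h\sum_jd_\nu(Q_j)^2\le s^2+h^{\rho-1}H^2 .
\end{equation}
Since the cubes are nested, $\lceil h^\rho\rceil$ of the rows $E_{Q_j}$ are at
mutual distances at least $s$ in $L_2(\nu)$.

Suppose $s>C_1H(t/k)^{1/2-\rho}$, where $C_1$ is a large constant. Define $v$ by
$4H^rv^{2-r}=s^2/2$. For two of the separated rows $f,f'$, the function
$|f-f'|^2\mathbf1_{\{\phi\le v\}}$ takes values in $[0,4v^2]$ and has mean at least
$s^2/2$. Chernoff's inequality gives
\[
 \mathbb P\Big\{\sum_i|f(R_i)-f'(R_i)|^2<ks^2/4\Big\}
 \le\exp\Big(-\frac{ks^2}{64v^2}\Big)\le h^{-3}.
\]
The last step holds for large $C_1$, because
$(s/v)^2\asymp(s/H)^{1/(1/2-\rho)}$. Thus, with probability at least $1/2$, the
sampled rows are at mutual Euclidean distances at least $s\sqrt k/2$. Sudakov's
minoration now gives $G\gtrsim s\sqrt{kt}$. Consequently, at every $z$,
\[
 s\lesssim G/\sqrt{kt}+H(t/k)^{1/2-\rho}.
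\]
Insert this in \eqref{eq:quantile} and integrate in $z$. As
$h^{(\rho-1)/2}\le(t/k)^{1/2-\rho}$, we obtain \eqref{eq:sud}.

\medskip\noindent\textbf{Step 2.} We choose $W$ and $\nu$ such that
\begin{equation}\label{eq:choice}
 t\asymp\log L,\qquad\|d_\nu\|_{L_2(\mu)}\gtrsim N^{-1/2},\qquad
 \E\|\xi\|_{X^0}\lesssim k^{\min\{\beta,\chi\}} .
\end{equation}
If $\beta\le\chi$, take $h\asymp L$ and $\nu=\mu$. The second property follows from
Lemma~\ref{lem:sep}. The number of sampled cubes in a given level is binomial with
mean $k/h\le1$, so each of its fixed positive moments is $O(k/h)$. Since
$1<u_1<\infty$, summing over levels gives $\E\|\xi\|_{X^0}^{u_1}\lesssim k$. This
proves the third property.

If $\beta>\chi$, we sample from a single level. Take $h=\lfloor L^{1/3}\rfloor$
levels in arithmetic progression with step $l=\lceil2+h\log_2h\rceil$. Since
$hl=o(L)$, they can be chosen admissible. Let $\nu_i$ be the uniform measure on
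$\cD_i$, $i\in W$. Each $\nu_i$ has the third property in \eqref{eq:choice}. We
claim that one of them has the second.

For each $Q$, let $\widetilde E_Q$ agree on $\cD_i$ with the row, possibly zero,
that attains $d_{\nu_i}(Q)$. Then
\[
 \|E_Q-\widetilde E_Q\|_{L_2(\mu)}^2=\frac1h\sum_{i\in W}d_{\nu_i}(Q)^2 .
\]
For $Q\in\cD_j$, the function $\widetilde E_Q$ is determined by the ancestor of $Q$
in $\cD_{j-l}$ and by one of at most $h^h$ patterns of choices. It therefore takes
at most $h^hM_{j-l}\le M_j/4$ values as $Q$ runs through $\cD_j$. Let $S'$ be the
set where $\|E_Q-\widetilde E_Q\|_{L_2(\mu)}\le\sigma_0/2$. Two cubes of $S'$ with
the same $\widetilde E_Q$ are both redundant. Hence $\mu(S')\le1/4+1/8$, and
$h^{-1}\sum_i\|d_{\nu_i}\|_{L_2(\mu)}^2\gtrsim\sigma_0^2$. This proves the claim.

\medskip\noindent\textbf{Step 3.} Combine \eqref{eq:sud} and \eqref{eq:choice}.
If $\beta\le1/2$, then $\Theta=1/2$, and we take $k=h\asymp L$. Because
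$\beta>\rho$, we get $N^{-1/2}\lesssim\eps h^{\beta-1/2}t^{-1/2}$. If $\beta>1/2$,
then $\theta=\min\{\beta,\chi\}$, and we take
$k=\lceil t^{(1-\rho)/(\theta-\rho)}\rceil$. Both $k^{\theta-1/2}t^{-1/2}$ and
$(t/k)^{1/2-\rho}$ are then of order $t^{-\Theta}$.
\end{proof}

\subsection{An active source}\label{sec:rows}

We need Kalton's extension of Krivine's inequality \cite[Theorem~3.3]{Kal}. If a
quasi-Banach lattice $Z$ is $s$-convex for some $s>0$, then every bounded operator
$S$ from a Banach lattice into $Z$ satisfies
\begin{equation}\label{eq:kalton}
 \Big\|\Big(\sum_i|Sx^i|^2\Big)^{1/2}\Big\|
 \le C_Z\|S\|\,\Big\|\Big(\sum_i|x^i|^2\Big)^{1/2}\Big\|,
\end{equation}
where $C_Z$ depends only on $Z$.

\begin{proposition}\label{prop:row}
Let $A_1$ be active and of type $F$, and put $(\alpha,\beta,\chi)=\mathbf t_1$.
Then $a_N(I)\gtrsim N^{-1/2}L^{\Gamma_1}$. If $\alpha=0$ and $\beta>\rho$, the bound
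holds with the additional factor $(\log L)^\Theta$.
\end{proposition}

\begin{proof}
Regard $I$ as a map $f^\rho_{r',q_1}\to Y^0$, and let $\eps$ now be the norm of an
error matrix $E$ between these spaces.

\medskip\noindent\textbf{Step 1: $u_2\ge1$.} If the target has type $F$, enlarge it
by taking $q_2=\infty$; this does not change $\mathbf t_1$. By H\"older's
inequality and Lemma~\ref{lem:dual}, the transpose of $E$ maps
$b^0_{p_2',q_2'}$, respectively $f^0_{p_2',q_2'}$, into $f^{-\rho}_{r,q_1'}$ with
norm $O(\eps)$. In this transposed problem the target is active, and its triple is
$\mathbf t_1$. Propositions~\ref{prop:col} and~\ref{prop:loglog} give both claims.
The first holds on every admissible set with $h\asymp L$.

It remains to treat a target of type $B$ with $v:=q_2<1$, so that
$\beta=1-1/v<0$.

\medskip\noindent\textbf{Step 2: $v<1<q_1$.} Let $W$ be admissible with $h\asymp L$,
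and put $T_jx=|(Ex)_j|_{p_2}$. The source lattice is $s$-convex for
$s=\min\{p_1,q_1\}\in(1,2)$, and $Y^0$ is $v$-convex. So \eqref{eq:kalton} gives
\begin{equation}\label{eq:maxineq}
 \big|(\max_iT_jx^i)_{j\in W}\big|_v\le C_0\eps\Big(\sum_i\|x^i\|^s\Big)^{1/s}.
\end{equation}
Put $t_0=C_0\eps(h/2)^{-1/v}$. Call a nonempty set $J\subset W$ bad if some $x$ with
$\|x\|^s\le|J|/h$ has $T_jx>t_0$ for all $j\in J$. By \eqref{eq:maxineq}, a maximal
disjoint family of bad sets covers at most $h/2$ levels. The set $W'$ of remaining
levels contains no bad set. Therefore
\[
 \#\{j\in W':T_jx>yt_0\}\le hy^{-s}\qquad(\|x\|\le1,\ y>0).
\]
Since $s>1$, integration gives
$\sum_{j\in W'}T_jx\lesssim ht_0\asymp\eps h^\beta$. Apply Step~1 on $W'$, with
target fine index $1$, to get
$\eps h^\beta\gtrsim N^{-1/2}L^{\gamma_F(\alpha,0,\chi)}$. This proves the claim
for $I^W$, because
$\gamma_F(\alpha,\beta,\chi)=\gamma_F(\alpha,0,\chi)-\beta$ for $\beta\le0$.

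\medskip\noindent\textbf{Step 3: $v<1$ and $q_1\le1$.} Let $W$ be as in Step~2, and
let $l$ be minimal with $M_l\ge h$. Choose distinct cubes $\Delta_j\in\cD_l$ for
$j\in W$. Compress $I:X^0\to Y^{-\rho}$ to the cubes of $\cD_{j+l}$ lying in
$\Delta_j$, $j\in W$. These cubes are disjoint, so the source quasi-norm no longer
depends on $q_1$. The compression is thus $M_l^{-\rho}$ times a copy of $I^W$ with
$q_1$ replaced by $p_1$. Step~2 gives
$a_N(I)\gtrsim L^{-\rho}N^{-1/2}L^{\rho+1/2-\beta}=N^{-1/2}L^{\Gamma_1}$.
\end{proof}

\section{Upper bounds by Gaussian approximation on cells}\label{sec:upper}

Let $G$ be a standard Gaussian $m\times n$ matrix, and let $g$ be a standard
Gaussian vector. The matrix deviation inequality, due to Schechtman \cite{Sch}
(see \cite[Theorem~1.1]{LMPV}), states that every bounded set $Z\subset\R^m$
satisfies
\begin{equation}\label{eq:dev}
 \E\sup_{x\in Z}\big||G^*x|_2-\sqrt n\,|x|_2\big|
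 \le C\,\E\sup_{x\in Z}|\langle g,x\rangle| .
\end{equation}
The possibility of polarizing it is noted in \cite[Section~4.1]{Guo}.

\subsection{Cells inside a single level}

We split the error into parts instead of estimating an operator norm. This allows
quasi-Banach targets.

\begin{lemma}\label{lem:cell}
Let $P=2r$, $\eta=n^{-1/2}$ and $|x|_*=m^{1/P}|x|_{P'}$ for $x\in\R^m$. There is a
matrix $T$ of rank at most $n$ such that every $x$ admits a decomposition
$x-Tx=y+z+z'$ with
\[
 |y|_2\lesssim\eta|x|_*,\qquad m^{-1/P}|z|_P\lesssim\eta|x|_2,\qquad
 m^{-1/P}|z'|_P\lesssim\eta^2|x|_* .
\]
\end{lemma}

\begin{proof}
The norm dual to $|\cdot|_*$ is $m^{-1/P}|\cdot|_P$, and
$\E\,m^{-1/P}|g|_P\lesssim1$. By \eqref{eq:dev}, some realization of $T=GG^*/n$
satisfies
\[
 |\langle x-Tx,x\rangle|\lesssim\eta|x|_*|x|_2+\eta^2|x|_*^2\qquad(x\in\R^m).
\]
Polarize at vectors with $|x|_*=|x'|_*=1$ and use homogeneity. The result is
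\[
 |\langle x-Tx,x'\rangle|\lesssim
 \eta|x|_*|x'|_2+\eta|x|_2|x'|_*+\eta^2|x|_*|x'|_* .
\]
For fixed $x$, the right side is a sum of three seminorms of $x'$. The
Hahn--Banach theorem gives the decomposition.
\end{proof}

For a triple $(\alpha,\beta,\chi)$, put $\bar\alpha=\max\{\alpha,\rho\}$ and
\[
 \Phi_B=K^{-\rho}L^{(\alpha-\beta)_+},\qquad
 \Phi_F=K^{-\min\{\bar\alpha,\chi\}}L^{(\bar\alpha-\beta)_+}
 +K^{-\rho}L^{(\rho-\beta)_+}.
\]
If $A_i$ is active, let $\Phi_i$ be $\Phi_B(\mathbf t_i)$ or $\Phi_F(\mathbf t_i)$,
according to its type. Otherwise let $\Phi_i=0$. Note that
$\Phi_1+\Phi_2\ge K^{-\rho}$.

\begin{proposition}\label{prop:sparse}
Suppose that at least one space has type $F$. For every power of two
$1\le K\le L^{O(1)}$,
\[
 a_N(I)\lesssim(KL/N)^{1/2}(\Phi_1+\Phi_2).
\]
\end{proposition}

\begin{proof}
Put $n=\lfloor N/(4rKL)\rfloor$, $\eta=n^{-1/2}$ and
$W=\{j:N/8<M_j\le Kn^{r/2}\}$. Then $|W|\le rL/2$, and discarding the levels above
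$W$ costs $O(\eta K^{-\rho})$. Take partitions $\cP_j$, $j\in W$, into $K$ cells
from Lemma~\ref{lem:part}, with $k\ge2r\max\{1,1/q_2\}$. They are built from a level
$l$ with $M_l\le L^{O(1)}$, which lies below $W$. Apply Lemma~\ref{lem:cell} to the
$M_j/K$ coordinates of level $j$ in each cell of $\cP_j$. Together with the low
levels, the total rank is less than $N$.

Let $\|x\|_{X^0}\le1$. Put $\tilde x_j=M_j^{1/r'}x_j$ and
$\zeta_{j,D}=\int_DS_j^{P'}\tilde x_j$, so that
$|x_{j,D}|_*=M_j^\rho\zeta_{j,D}$. The error on $W$ is $y+z+z'$, where on each cell
$D\in\cP_j$
\begin{equation}\label{eq:three}
 M_j^{-\rho}|y_{j,D}|_2\lesssim\eta\zeta_{j,D},\qquad
 S_j^Pz_j\lesssim\eta|x_{j,D}|_2,\qquad
 S_j^Pz_j'\lesssim\eta^2M_j^\rho\zeta_{j,D}.
\end{equation}
Since $P'\le r'$, Jensen's inequality gives
\begin{equation}\label{eq:zeta}
 |(\zeta_{j,D})_D|_{r'}=K^{-\rho}\|S_j^{P'}\tilde x_j\|_{r'}
 \le K^{-\rho}|x_j|_{r'}\le K^{-\rho}.
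\end{equation}
We also record a consequence of Lemma~\ref{lem:part}(b), with $q=1/\bar\alpha$, and
H\"older's inequality. If $\beta\ge0$ and $S_j^P\psi_j\le c_{j,D}$ on each cell,
then
\begin{equation}\label{eq:Phi}
 \|(\psi_j)\|_{L_r(\ell_{1/\alpha})}
 \lesssim\Phi_F(\alpha,\beta,\chi)\,\|c\|_{\ell_{1/\beta}(\ell_{1/\chi})}.
\end{equation}

\emph{The part $z'$.} By \eqref{eq:three} and \eqref{eq:zeta},
\[
 M_j^{-\rho}|z_j'|_{p_2}\le\|z_j'\|_r\le\|S_j^Pz_j'\|_r
 \lesssim\eta^2M_j^\rho K^{-2\rho}.
\]
These bounds grow geometrically, and $M_j^\rho\le K^\rho/\eta$ on $W$. So
\eqref{eq:crude} gives $\|z'\|_{Y^{-\rho}}\lesssim\eta K^{-\rho}$.

\emph{The part $z$.} If $p_2>r$, then $\|z_j\|_P\lesssim\eta$ implies
$M_j^{-\rho}|z_j|_{p_2}\lesssim\eta M_j^{1/\min\{p_2,P\}-\rho}$. This gains a power
of $N$, so the contribution is $O(\eta K^{-\rho})$. Let $p_2=r$. For a target of
type $F$, Lemma~\ref{lem:local} and \eqref{eq:Phi} give
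$\|z\|_{Y^{-\rho}}\lesssim\eta\Phi_2$. For type $B$, the same bound follows from
$\|z_j\|_r\lesssim\eta K^{-\rho}|(|x_{j,D}|_2)_D|_r$, Lemma~\ref{lem:local} and
H\"older's inequality in $j$.

\emph{The part $y$.} If $p_1<r'$, then
$\sum_D\zeta_{j,D}\le\|\tilde x_j\|_{P'}\le M_j^{1/r'-1/\max\{p_1,P'\}}$. This again
gains a power of $N$. Let $p_1=r'$. Lemma~\ref{lem:local} gives
\[
 \|y\|_{Y^{-\rho}}\lesssim\eta\|\zeta\|_{\ell_{u_2}(\ell_{p_2})},
\]
and we must bound the last quasi-norm by $C\Phi_1$. For a source of type $B$, this
follows from \eqref{eq:zeta} and H\"older's inequality in $j$. For type $F$, first
let $u_2\ge1$. Choose a nonnegative array $c$ in the unit ball of
$\ell_{u_2'}(\ell_{p_2'})$ that norms $\zeta$. By duality on each cell, there are
functions $\psi_j$ with $S_j^P\psi_j\le c_{j,D}$ on $D$ and
$\int_D\tilde x_j\psi_j=c_{j,D}\zeta_{j,D}$. Then \eqref{eq:Phi} gives
\[
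 \|\zeta\|_{\ell_{u_2}(\ell_{p_2})}=\sum_j\int\tilde x_j\psi_j
 \le\|x\|_{X^0}\|(\psi_j)\|_{L_r(\ell_{q_1'})}\lesssim\Phi_1 .
\]
If $u_2<1$, pass to $u_2=1$ at the cost of a factor $O(L^{-\beta})$, and use
$\Phi_F(\alpha,\beta,\chi)=L^{-\beta}\Phi_F(\alpha,0,\chi)$.
\end{proof}

\subsection{Cells that mix several levels}

For an operator $V$ on a Euclidean space, put $\ell(V)=\E\|Vg\|$. For a single
cell, the next lemma is essentially \cite[Lemma~4.2]{Guo}. We keep the decoupling
step of that proof and use a comparison of Chevet--Gordon type \cite{Gor} on each
cell.

\begin{lemma}\label{lem:chevet}
Let $U:Z_1\to\ell_2^m$ and $V:\ell_2^m\to Z_2$, where $Z_1,Z_2$ are
finite-dimensional Banach spaces. Let $\pi_1,\dots,\pi_s$ be the coordinate
projections of a partition of $\{1,\dots,m\}$, and put
\[
 \Xi=\sup_{\|x\|\le1}\E\Big\|\sum_{i=1}^s|\pi_iUx|_2\,V\pi_ig\Big\| .
\]
Then, with an absolute constant,
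\[
 a_{sn+1}(VU)\lesssim\frac{\Xi}{\sqrt n}
 +s\,\ell(U^*)\Big(\frac{\|V\|}{\sqrt n}+\frac{\ell(V)}n\Big).
\]
\end{lemma}

\begin{proof}
Put $U_i=\pi_iU$ and $V_i=V\pi_i$. Then $\ell(U_i^*)\le\ell(U^*)$ and
$\ell(V_i)\le\ell(V)$. We approximate $VU$ by $n^{-1}\sum_iV_iG_iG_i^*U_i$, with
independent Gaussian $m\times n$ matrices $G_i$. Symmetrize with independent copies
$G_i'$ and pass to the independent matrices $(G_i\pm G_i')/\sqrt2$. This bounds the
expected error by
\[
 \frac2n\E\sup_{x,y}\sum_i\langle G_i\xi_i,\zeta_i\rangle,\qquad
 \xi_i=H_i^*U_ix,\quad\zeta_i=V_i^*y .
\]
Here the $H_i$ are further independent copies, and $x,y$ run over the unit balls
of $Z_1$ and $Z_2^*$. Euclidean vectors satisfy
\[
 |\zeta\otimes\xi-\zeta'\otimes\xi'|^2\le
 \big||\xi|\zeta-|\xi'|\zeta'\big|^2+\big||\zeta|\xi-|\zeta'|\xi'\big|^2,
\]
since the difference of the two sides is
\[
 (|\xi||\zeta|-|\xi'||\zeta'|)^2
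 +2(|\xi||\xi'|-\langle\xi,\xi'\rangle)(|\zeta||\zeta'|-\langle\zeta,\zeta'\rangle).
\]
Conditionally on the $H_i$, the Sudakov--Fernique inequality therefore bounds the
error by
\[
 \frac2n\E\sup_{x,y}\sum_i|\xi_i|_2\langle g_i,\zeta_i\rangle
 +\frac2n\E\sup_{x,y}\sum_i|\zeta_i|_2\langle g_i',\xi_i\rangle,
\]
with independent standard Gaussian vectors $g_i,g_i'$.

The second expectation is at most
$\|V\|\sum_i\E\|U_i^*H_ig_i'\|\le s\sqrt n\,\|V\|\ell(U^*)$. In the first, replacing
$|\xi_i|_2$ by $\sqrt n\,|U_ix|_2$ costs $O(s\,\ell(U^*)\ell(V))$ by
\eqref{eq:dev}. The vectors $(|U_ix|_2)_i$ lie in the symmetric convex set
\[
 \Big\{c\in\R^s:|c|_\infty\le\|U\|,\ \E\Big\|\sum_ic_iV_ig\Big\|\le\Xi\Big\}.
\]
By a net argument, this set is contained in twice the convex hull of at most $5^s$
of its points. For each of them, $g\mapsto\|\sum_ic_iV_ig\|$ is Lipschitz with
constant $\|U\|\|V\|$. Gaussian concentration gives
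\[
 \E\sup_x\Big\|\sum_i|U_ix|_2V_ig\Big\|\lesssim\Xi+\sqrt s\,\|U\|\|V\| .
\]
Since $\|U\|\lesssim\ell(U^*)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:group}
Fix $1<p<r'$, $2\le q\le\infty$ and $1/2\le\theta\le1$. Put $w=1/\theta$, and let
\[
 \Psi=L^{1/q}\quad(q<\infty),\qquad
 \Psi=(\log L)^{(1-\theta)\lambda(\theta)}\quad(q=\infty).
\]
There is $\delta>0$ with the following property. Let $J$ be an interval of levels
with first element $l$, such that $N/8<M_j\le\min\{N^{r/2},N^\delta M_l\}$ on $J$.
For $x$ supported on $J$, let $x_\Delta$ be its part inside $\Delta\in\cD_l$, and
put
\[
 \|x\|_Z=\max\big\{|(|x_\Delta|_2)_\Delta|_w,\ N^{-\delta}|x|_p\big\}.
\]
For each fixed $c>0$ and large $N$, there is a matrix $T$ of rank at most $cN$
with
\[
 \|x-Tx\|_{L_r(\ell_q)}\lesssim N^{-1/2}\Psi\|x\|_Z\quad\text{for all }x .
\]
\end{lemma}

\begin{proof}
Put $M=M_l$. We shall factor the identity as $VU$ and choose $s$ cells so that
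\begin{equation}\label{eq:rough}
 s,\ \ell(V)\le N^{O(\delta)},\qquad\|V\|\le M^{-\rho},\qquad
 \ell(U^*)\le N^{O(\delta)}M^{1/p'}.
\end{equation}
Take $n=\lfloor cN/s\rfloor$ in Lemma~\ref{lem:chevet}. As $M^\rho\le N^{1/2}$, the
terms containing $\ell(U^*)$ are at most $N^{-1/2+O(\delta)}M^{1/p'-\rho}$. This is
$O(N^{-1/2})$ for small $\delta$, because $p'>r$ and $M>N/8$. So it suffices to
arrange \eqref{eq:rough} and $s^{1/2}\Xi\lesssim\Psi$.

If $q<\infty$, let $U$ and $V$ be identities and $s=1$. Then
$\Xi\le\ell(V)\lesssim L^{1/q}$. The bounds \eqref{eq:rough} follow from
$\|y\|_{L_r(\ell_q)}\le\|y\|_{\ell_2(L_r)}$ and
$\ell(U^*)\le N^\delta\E|g|_{p'}$.

Let $q=\infty$, put $t=\log L$, and fix an even integer $k\ge r$. By translation,
the coordinates inside each $\Delta$ are indexed by one set $\mathcal T$, with
$|\mathcal T|\le2N^\delta$. Lemma~\ref{lem:part}, applied to $|\mathcal T|$
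partitions into two cells, supplies sign vectors
$\omega_1,\dots,\omega_m\in\{\pm1\}^{\mathcal T}$, where $m\le N^{O(\delta)}$ is a
power of two. For a uniformly random index $i$, any $k$ coordinates of $\omega_i$
are independent symmetric signs. Hence
\begin{equation}\label{eq:frame}
 \frac1m\sum_i\omega_i\omega_i^*=\Id,\qquad
 \Big(\frac1m\sum_i|\langle v,\omega_i\rangle|^r\Big)^{1/r}\lesssim|v|_2 ,
\end{equation}
the latter by Khintchine's inequality for the $k$th moment. Define
\[
 (Ux)_{\Delta,i}=\langle x_\Delta,\omega_i\rangle,\qquad
 (Vz)_\Delta=\frac1m\sum_iz_{\Delta,i}\,\omega_i .
\]
Then $VU=\Id$. Choose a power of two $K\asymp t^{(1-\theta)/(\theta-\rho)}$. Use
Lemma~\ref{lem:part} again to obtain partitions $\cP_1,\dots,\cP_m$ into $mK$ sets
each. For small $\delta$, these sets are unions of cubes of $\cD_l$. Our cells are
$\{(\Delta,i):\Delta\subset D\}$, for $1\le i\le m$ and $D\in\cP_i$. Thus $s=m^2K$.
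Every coordinate of $(Vz)_\Delta$ is at most $m^{-1}\sum_i|z_{\Delta,i}|$ in
modulus, and the coordinates of $U^*g$ have variance $m$. This gives
\eqref{eq:rough}.

To estimate $\Xi$, let $\|x\|_Z\le1$. Let $\phi_i$ be the function equal to
$(\sum_{\Delta\subset D}\langle x_\Delta,\omega_i\rangle^2)^{1/2}$ on each
$D\in\cP_i$. By \eqref{eq:frame}, the inequality $w\le2$, and Minkowski's inequality
with exponent $r/2$,
\[
 \sum_i\|\phi_i\|_w^w\le\frac1K\sum_\Delta|x_\Delta|_2^w\le\frac1K,\qquad
 \sum_i\|\phi_i\|_r^r\lesssim\frac{|x|_2^r}K\le\frac1K .
\]
Put $v=(tK)^{-\theta}$, $\phi_i'=\phi_i\mathbf1_{\{\phi_i>v\}}$ and
$\phi_i''=\phi_i-\phi_i'$. The first of the preceding bounds implies
\[
 \sum_i\|\phi_i'\|_1\le tv,\qquad\sum_i\|\phi_i''\|_2^2\le tv^2,\qquad
 \sum_i\|\phi_i''\|_r^r\le tv^r .
\]
At a cube $Q\subset\Delta$, the Gaussian vector defining $\Xi$ equals
$m^{-1}\sum_i\phi_i(\Delta)g_{\Delta,i}\omega_i(Q)$. Each point lies in $O(L)$ of
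the cubes. We use the triangle inequality for the terms $\phi_i'$, and the usual
bound for a maximum of $O(L)$ Gaussian variables for the terms $\phi_i''$. Together
with Lemma~\ref{lem:part}(a), this gives
\[
 m\,\Xi\lesssim\sup_x\Big(\Big\|\sum_i\phi_i'\Big\|_r
 +\sqrt t\,\Big\|\sum_i(\phi_i'')^2\Big\|_{r/2}^{1/2}\Big)
 \lesssim tv+K^{-\rho}.
\]
Hence $s^{1/2}\Xi\lesssim t^{1-\theta}K^{1/2-\theta}+K^{1/2-\rho}\asymp\Psi$.
\end{proof}

\begin{proposition}\label{prop:group}
Suppose that exactly one space is active, that it has type $F$, and that its triple
has $\alpha\le1/2$. If $\alpha>0$, then
$a_N(I)\lesssim N^{-1/2}L^{\alpha+(1/2-\beta)_+}$. If $\alpha=0$, the same bound
holds with the additional factor $(\log L)^\Theta$, where $\Theta$ is given by
\eqref{eq:theta} for every $\beta$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:group} with $q=1/\alpha$ and $\theta$ from
\eqref{eq:theta}. Discard the levels with $M_j>N^{r/2}$. The remaining levels with
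$M_j>N/8$ split into a bounded number of intervals as in the lemma. Taking $c$
small, it suffices to treat one of them.

If $A_2$ is active, choose $p\in(\max\{1,p_1\},r')$. Here
$w=\max\{1,p_1,\min\{u_1,2\}\}$. Lemma~\ref{lem:local}, H\"older's inequality in $j$
when $u_1>2$, and \eqref{eq:crude} give
$\|x\|_Z\lesssim L^{(1/2-\beta)_+}\|x\|_{X^0}$. The claim follows.

If $A_1$ is active, choose $p\in(p_2',r')$ and regard $I$ as a map
$f^\rho_{r',q_1}\to Y^0$. Since $q=q_1'$, H\"older's inequality shows that
$\Id-T^*$ maps $f^\rho_{r',q_1}$ into $Z^*$ with norm $O(N^{-1/2}\Psi)$. Every
element of the unit ball of $Z^*$ is a sum $y'+y''$ with
\[
 |(|y'_\Delta|_2)_\Delta|_{w'}\le1,\qquad|y''|_{p'}\le N^{-\delta}.
\]
Now $w'=\min\{p_2,\max\{u_2,2\}\}$. Lemma~\ref{lem:local}, with H\"older's
inequality in $j$ when $u_2<2$, gives $\|y'\|_{Y^0}\lesssim L^{(1/2-\beta)_+}$.
Finally, $\|y''\|_{Y^0}\lesssim1$ by \eqref{eq:crude}, since $p'<p_2$.
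\end{proof}

\section{From sequence spaces to domains}\label{sec:final}

\begin{theorem}\label{thm:seq}
The estimates of Theorem~\ref{thm:main} hold for $I:X^0\to Y^{-\rho}$.
\end{theorem}

\begin{proof}
Since $I$ is bounded and $a_N$ is nonincreasing, it suffices to consider large $N$.

\emph{Lower bounds.} For an active space $A_i$ of type $F$,
Propositions~\ref{prop:col}--\ref{prop:row} give the exponent $\Gamma_i$, as well
as the iterated logarithm in part~(ii). If an active space $A_i$ has type $B$, the
other space has type $F$. By \eqref{eq:JF}, we can shrink such a source to
$b^0_{p,p_1}$ with $p<p_1$, or enlarge such a target to $b^{-\rho}_{\infty,p_2}$.
This preserves $r$, and Theorem~\ref{thm:guo} gives the exponent $\Gamma_i$. If
$p_1'=p_2$, the inclusions $b^0_{p_1,\min\{p_1,q_1\}}\hookrightarrow X^0$ and
$Y^{-\rho}\hookrightarrow b^{-\rho}_{p_2,\infty}$ and the same theorem also give the
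exponent $1/2$.

\emph{Upper bounds when $p_1'\ne p_2$.} If the active space has type $B$, combine
Theorem~\ref{thm:guo} with $X^0\hookrightarrow b^0_{p,p_1}$ for some
$p_1<p<r'$, or with $b^{-\rho}_{p,p_2}\hookrightarrow Y^{-\rho}$ for some
$r<p<p_2$. Suppose it has type $F$. If $\alpha\le1/2$, apply
Proposition~\ref{prop:group}; note that \eqref{eq:theta} gives $\Theta=1/2$ in
part~(iii). If $\alpha>1/2$, apply Proposition~\ref{prop:sparse} with
\begin{equation}\label{eq:K}
 K^{\min\{\alpha,\chi\}-\rho}\asymp L^{(\alpha-\beta)_+-(\rho-\beta)_+}.
\end{equation}
This choice balances the two terms of $\Phi_F$ and gives
$(KL)^{1/2}\Phi_F\asymp L^{\gamma_F}$.

\emph{Upper bounds when $p_1'=p_2$.} If both spaces have type $F$, both triples have
$\beta=\chi=1-\rho$. Then $\Phi_F\asymp K^{-\rho}+K^{-\chi}L^{(\alpha-\chi)_+}$, and
we select the triple with the larger $\alpha$. In a mixed pair, we select the
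triple $(\alpha,\beta,\chi)$ of the space of type $F$. By the definitions, the other
triple $(\alpha^*,\beta^*,\chi^*)$ satisfies
\begin{equation}\label{eq:other}
 (\alpha^*-\beta^*)_+=(\rho-\beta)_+ .
\end{equation}
In either situation, $\Phi_1+\Phi_2\lesssim\Phi_F$ for the selected triple. If
$\alpha>1/2$, use \eqref{eq:K} again. Otherwise take $K=1$ in
Proposition~\ref{prop:sparse}. The resulting exponent is
\[
 \max\{\tfrac12,\ \tfrac12+\alpha-\beta,\ \tfrac12+\rho-\beta\}.
\]
The second entry is at most $\gamma_F(\alpha,\beta,\chi)$. The third exceeds $1/2$
only for a mixed pair, and it is then at most $\gamma_B(\alpha^*,\beta^*,\chi^*)$ by
\eqref{eq:other}. So the exponent is at most $\Gamma$.
\end{proof}

\subsection{Bounded Lipschitz domains}

The transfer follows the standard scheme of \cite{Vyb} and
\cite[Section~5.3]{Guo}. Rychkov's extension operator \cite{Ryc} is linear and
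bounded on both scales for all indices. Sufficiently smooth compactly supported
orthonormal wavelets map $A_1(\R^d)$ and $A_2(\R^d)$ isomorphically onto the
corresponding sequence spaces, with expansions converging in $\mathcal S'$
\cite[Theorem~1.20]{Tri}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:crit} gives $(s_1-d/p_1)-(s_2-d/p_2)=d\rho$. Fix one wavelet
type. For $Q\in\cD_j$, put $x_Q=2^{j(s_1+d/2-d/p_1)}\langle f,\psi_Q\rangle$. On
these coefficients, the source and target quasi-norms become those of $X^0$ and
$Y^{-\rho}$.

The wavelets whose supports meet $\Omega$ are of finitely many types and are
indexed by subcubes of finitely many unit cubes. Extend $f$, keep these
coefficients, synthesize, and restrict to $\Omega$. This factors $I_\Omega$ through
a direct sum of a fixed number $m_0$ of copies of $I$; the finitely many scaling
coefficients can be placed in additional copies. Hence
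$a_{m_0N}(I_\Omega)\lesssim a_N(I)$.

Translations and dilations induce isomorphisms of the spaces. For the lower bound we
may therefore assume that all $\psi_Q$ with $Q\subset[0,1)^d$ are supported in a
compact subset of $\Omega$. For sufficiently smooth wavelets, the coefficients
$\langle f,\psi_Q\rangle$ then depend only on $f|_\Omega$. This is proved for Besov
spaces in \cite[Section~5.3]{Guo}, and $F^s_{p,q}\subset B^s_{p,\infty}$. Synthesis,
restriction, $I_\Omega$, extension and analysis thus compose to $I$. Hence
$a_N(I)\lesssim a_N(I_\Omega)$.

The rates in Theorem~\ref{thm:seq} change only by a constant when $N$ is replaced by
$m_0N$, so the proof is complete.
\end{proof}

\begin{remark}
We do not know the exact order throughout part~(iii). Formula \eqref{eq:theta}
does not extend to all of it. Indeed, let $A_1=B^{s_1}_{p_1,\infty}$ with $p_1\le1$
and $A_2=F^{s_2}_{p_2,\infty}$. For $M\le n^{O(1)}$, there are $M$ unit vectors in
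$\R^n$ with mutual inner products $O(n^{-1/2})$ \cite{DeV}. Use their Gram matrices,
with $n\asymp N/L$, on each level with $N/8<M_j\le N^{r/2}$. Every coordinate of the
error on these levels is then $O((L/N)^{1/2})$. In this case, therefore, the lower
bound in part~(iii) is the true order.
\end{remark}

\appendix

\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Since $p_1<2<p_2$, merging cells decreases the first mixed quasi-norm and increases
the second. We may thus assume $\cP_j=\cD_l$. For type $B$, both inequalities follow
from $|\cdot|_{p_2}\le|\cdot|_2\le|\cdot|_{p_1}$. For type $F$, let $x_\Delta$ be the
part of $x$ inside $\Delta\in\cD_l$. Then
$\|x\|_{f^0_{p,q}}^p=\sum_\Delta\|x_\Delta\|_{f^0_{p,q}}^p$. Apply \eqref{eq:JF} to
each $x_\Delta$, with $p_+=2$ for the source and $p_-=2$ for the target.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
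Put $\tilde x_j=M_jx_j$. The pairing becomes $\sum_j\int\tilde x_jy_j$, and the two
quasi-norms become those of $L_{r'}(\ell_q)$ and $L_r(\ell_{q'})$. One inequality
is H\"older's.

For $q\ge1$, the converse follows from the duality of these spaces and the
boundedness of $(F_j)\mapsto(\E[F_j\mid\cD_j])$ on $L_{r'}(\ell_q)$. That
boundedness is Doob's inequality for $q=\infty$, its dual for $q=1$, and follows by
interpolation in between.

For $q<1$, put $y^*=\sup_j|y_j|$. For $i\in\mathbb Z$, let $\mathcal S_i$ be the
family of maximal cubes with $|y_Q|>2^i$. Take
$\tilde x=\sum_i2^{i(r-1)}\sum_{Q\in\mathcal S_i}\operatorname{sgn}(y_Q)e_Q$. The
pairing is at least $\sum_i2^{ir}|\{y^*>2^i\}|\asymp\|y^*\|_r^r$. Moreover,
\[
 \sum_j|\tilde x_j|^q\le\sum_i2^{i(r-1)q}\mathbf1_{\{y^*>2^i\}}
 \lesssim(y^*)^{(r-1)q},
\]
so $\|\tilde x\|_{L_{r'}(\ell_q)}\lesssim\|y^*\|_r^{r-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:part}]
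Let $i\ge1$ be minimal with $M_i\ge hK$, and let $\mathbb F$ be the field with
$M_i$ elements. Put $l=ik$, and identify $\cD_l$ with the polynomials over
$\mathbb F$ of degree less than $k$. Their values at $h$ distinct points are
uniformly distributed, and any $k$ of these values are independent. Composing them
with a map from $\mathbb F$ onto $\{1,\dots,K\}$ with equal fibres defines the
partitions.

(a) Normalize the right side to be one. By H\"older's inequality,
$\sum_j\|\phi_j\|_s^s\le1$ for $1\le s\le t$. We bound the moments of
$\Sigma=\sum_j\phi_j$ by induction on $\lceil t\rceil$, for all
$\lceil t\rceil$-wise independent families with this property. Moments of order at
most one are bounded by Jensen's inequality. For $t>1$,
\[
 \int\Sigma^t=\sum_j\int\phi_j\Sigma^{t-1}
 \lesssim\sum_j\int\phi_j^t+\sum_j\int\phi_j(\Sigma-\phi_j)^{t-1}.
\]
Conditionally on $\cP_j$, the other variables keep their distributions and are
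$\lceil t-1\rceil$-wise independent. The induction hypothesis bounds the last sum
by $C\sum_j\int\phi_j\le C$.

(b) Put $t=r/q$. The case $t=1$ is Jensen's inequality, so let $t>1$. For arbitrary
$F_j\ge0$, part~(a) gives
\[
 \Big\|\sum_j\E[F_j\mid\cP_j]\Big\|_{2t-1}\lesssim\Big\|\sum_jF_j\Big\|_{2t-1}.
\]
By duality, $f\mapsto\max_j\E[|f|\mid\cP_j]$ is bounded on $L_{(2t-1)'}$. With
$s=(2t)'$ we have $(2t-1)'=t'/s$, and hence
$\|\max_jS_j^s\psi\|_{t'}\lesssim\|\psi\|_{t'}$. For $\psi\ge0$, the conditional
H\"older inequality now gives
\[
 \sum_j\int|z_j|^q\psi\le\sum_j\int(S_j^{2r}z_j)^q\,S_j^s\psi
 \lesssim\Big\|\sum_j(S_j^{2r}z_j)^q\Big\|_t\|\psi\|_{t'} .
\]
Take the supremum over $\|\psi\|_{t'}\le1$ and apply (a) to
$\phi_j=(S_j^{2r}z_j)^q$.
\end{proof}

\end{document}
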